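\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{A Cobham-type theorem for nonlinear Mahler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if a transcendental Puiseux series $f$ solves the equation
\begin{equation*}
f(t^p)=R(t,f(t)),
\end{equation*}
where $R$ is rational in $f$, of degree at least two, with algebraic coefficients, then $f$ satisfies no algebraic Mahler equation of any order in a base multiplicatively independent of $p$. More generally, the field generated by all such $f$ is linearly disjoint, over the algebraic functions, from the field generated by the solutions of all algebraic Mahler equations in all such bases. Medvedev, Nguyen and Scanlon had treated non-exceptional polynomials $R$ and one second base. Our proof replaces the decomposition theory of polynomials by a count of completely ramified values.
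\end{abstract}

\section{Introduction}\label{intro}

In his first paper on the transcendence method that now bears his name, Mahler \cite{Mahler} studied power series satisfying
\begin{equation}\label{eq}
f(t^p)=R(t,f(t)),
\end{equation}
where $R$ is rational in $f$; see also \cite{Nishioka}. A guiding principle of the subject, modelled on Cobham's theorem \cite{Cobham}, is that equations in multiplicatively independent bases $p$ and $q$ have unrelated solutions. For linear equations this was conjectured by Loxton and van der Poorten. Adamczewski and Bell \cite{AB}, and then Sch\"afke and Singer \cite{SS}, showed that only rational functions satisfy linear equations in both bases. Adamczewski, Dreyfus, Hardouin and Wibmer \cite{ADHW} proved that two non-rational solutions, one for each base, are algebraically independent.

Less is known when $\deg_fR\geq2$. Zannier \cite{Zannier} showed that a transcendental series cannot satisfy two equations \eqref{eq} in independent integer bases when both right-hand sides are polynomials in $t$ and $f$. To our knowledge, the strongest result so far is that of Medvedev, Nguyen and Scanlon \cite{MNS}. They assume that $R$ is a polynomial in $f$ which is not conjugate to a monomial or, up to sign, to a Chebyshev polynomial. They prove that a transcendental solution of \eqref{eq} is then algebraically independent from the solutions of all equations
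\begin{equation}\label{eqq}
H\bigl(t,h(t),h(t^q),\ldots,h(t^{q^r})\bigr)=0,\qquad H\in\C[t,X_0,\ldots,X_r]\setminus\{0\},
\end{equation}
in one fixed base $q$ independent of $p$. Their proof refines the classification of skew-invariant curves in \cite{MS}. It thus rests on Ritt's decomposition theory of polynomials, which does not carry over to rational functions.

In this paper we settle the problem for every $R$ with $\deg_fR\geq2$. Let $\cP=\bigcup_{n\geq1}\C((t^{1/n}))$ be the field of Puiseux series, which is algebraically closed, and let $K$ be the algebraic closure of $\C(t)$ in $\cP$. As in \cite{MNS}, a base may be any positive rational number other than $1$. \emph{From now on, \eqref{eq} denotes an equation in which $R$ is a rational function of $f$ of degree at least two with coefficients in $K$.}

\begin{theorem}\label{main1}
Let $f\in\cP\setminus K$ be a solution of \eqref{eq}. Let $g_1,\ldots,g_n$ be positive rational numbers such that $g_i/g_j$ and $p$ are multiplicatively independent whenever $i\neq j$. Then $f(t^{g_1}),\ldots,f(t^{g_n})$ are algebraically independent over $\C(t)$. In particular, $f$ satisfies no equation \eqref{eqq} with $q$ multiplicatively independent of $p$.
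\end{theorem}

Let $\mathcal M_p\subset\cP$ be the field generated over $K$ by the solutions of all equations \eqref{eq} in base $p$. Let $\mathcal A_p\subset\cP$ be the field generated over $K$ by the solutions of all equations \eqref{eqq}, of all orders, in all bases $q$ multiplicatively independent of $p$.

\begin{theorem}\label{main2}
The fields $\mathcal M_p$ and $\mathcal A_p$ are linearly disjoint over $K$.
\end{theorem}

\begin{corollary}\label{cor}
Let $p_1,\ldots,p_s$ be pairwise multiplicatively independent bases. For each $i$, let $\mathcal F_i\subset\cP$ be a finite set of solutions of equations \eqref{eq} in base $p_i$ which is algebraically independent over $\C(t)$. Then all the members of $\mathcal F_1,\ldots,\mathcal F_s$ together are algebraically independent over $\C(t)$.
\end{corollary}

These statements go beyond \cite{MNS} in three ways. The function $R$ need not be a polynomial, the maps of monomial, Chebyshev and Latt\`es type are included, and any number of bases may occur at once.

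The idea of the proof comes from the Malmquist--Steinmetz theorem of Zhang and Korhonen \cite{ZK}. They observe that a meromorphic solution of $f(z+1)^n=R(z,f)$ is forced by the equation to have completely ramified values. They then use Yamanoi's inequality $\sum\Theta(c,f)\leq2$ \cite{Yamanoi} to reduce the equation to a short list, in which exponential and elliptic functions appear. A formal series has no value distribution, but the argument has an algebraic counterpart. Suppose that $f(t)$ and $f(t^q)$ are algebraically dependent over $K$. Equation \eqref{eq} bounds by one the genus of every field generated by finitely many translates of $f$, and the Riemann--Hurwitz formula turns this into a defect relation. If a substitution branches both forwards and backwards, then every value with positive defect is completely ramified, and $f$ comes from the multiplicative group or from an elliptic curve. Otherwise some substitution acts by a M\"obius transformation, which leads to a contradiction. Solutions coming from groups need a separate argument, of a linear nature.

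Ramification data of this kind were already used by Ritt \cite{Ritt} for commuting rational functions, and they have been developed systematically by Pakovich \cite{Pak1,Pak2,Pak3} for maps with constant coefficients. Other borrowed ideas are credited where they are used.

Section~\ref{lemmas} contains the notation and the lemmas on ramification. Sections~\ref{nonspecial} and~\ref{special} treat the two kinds of solutions of \eqref{eq}. The results stated above are deduced in section~\ref{proofs}, and section~\ref{discussion} describes some consequences and limitations.

\section{Lemmas on the ramification}\label{lemmas}

Let $\Lambda$ be the multiplicative group of positive rational numbers. For $g\in\Lambda$ put $\sigma_g(\sum c_rt^r)=\sum c_rt^{gr}$. These are commuting automorphisms of $\cP$, and $\sigma_gK=K$. We fix $p$ and write $\sigma=\sigma_p$. Let $\cS$ be the set of all $f\in\cP\setminus K$ which solve some equation \eqref{eq} in base $p$. It is invariant under $\Lambda$. For $f\in\cS$, let $\cl(f)$ be the algebraic closure of $K(f)$ in $\cP$, so that $\sigma\cl(f)=\cl(f)$.

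\begin{lemma}\label{fixed}
If $g\neq1$, $c\in\C^*$, $u\in\cP$ and $\sigma_gu=cu$, then $u\in\C$.
\end{lemma}

\begin{proof}
The exponents occurring in $u$ form a set with no accumulation point in $\mathbb R$, and multiplication by $g$ maps this set onto itself. Hence it contains no non-zero number.
\end{proof}

Let $k\subset\cP$ be algebraically closed. A \emph{function field} over $k$ is a subfield of $\cP$ which is finitely generated and of transcendence degree one over $k$. Unless otherwise stated, $k=K$. Places are trivial on $k$, and $e(w|x)$ denotes the ramification index of a place $w$ over a place $x$. We write $\chi(F)$ for $2$ minus twice the genus of $F$. For a finite extension $E/F$, the Riemann--Hurwitz formula reads
\begin{equation}\label{RH}
\sum_x\sum_{w|x}\bigl(e(w|x)-1\bigr)=[E:F]\,\chi(F)-\chi(E).
\end{equation}

If two function fields $F$ and $F'$ have the same algebraic closure $L$ in $\cP$, we put $(F:F')=[E:F']/[E:F]$, where $E$ is any function field containing both. Then $(F:F')(F':F'')=(F:F'')$. It follows that, for an automorphism $\rho$ of $L$ with $\rho k=k$, the number
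\begin{equation}\label{Delta}
\Delta(\rho)=(F:\rho F)
\end{equation}
does not depend on $F$, and that $\Delta(\rho\rho')=\Delta(\rho)\Delta(\rho')$. We call $F$ \emph{stable} if $\sigma F\subset F$.

\begin{lemma}\label{genus}
Let $k\supset K$ be algebraically closed with $\sigma k=k$. Let $f\in\cS$ be transcendental over $k$, and put $d=\deg_fR$. If $F$ is a stable function field over $k$ which is algebraic over $k(f)$, in the sense that both have the same algebraic closure, then $[F:\sigma F]=d$ and $F$ has genus at most one.
\end{lemma}

\begin{proof}
We have $[F:\sigma F]=\Delta(\sigma)=[k(f):k(\sigma f)]=d$. Since $\chi(\sigma F)=\chi(F)$, formula \eqref{RH} gives $(d-1)\chi(F)\geq0$.
\end{proof}

In what follows, $\G$ denotes either the multiplicative group or an elliptic curve defined over $\C$, written additively in both cases. We call $f\in\cS$ \emph{special} if there are such a group $\G$, an endomorphism $\phi$ of $\G$ and a point $y\in\G(\cP)$ such that $K(y)$ has algebraic closure $\cl(f)$ and
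\begin{equation}\label{specialeq}
\sigma y-\phi y\in\G(K).
\end{equation}
This property depends only on $\cl(f)$, and it is invariant under $\Lambda$. For a place $x$ of $F$, we denote by $\sigma x$ the corresponding place of $\sigma F$. We use the convention $1/\infty=0$.

\begin{lemma}\label{criteria}
Let $f\in\cS$ and let $F\subset\cl(f)$ be a stable function field. Then $f$ is special in each of the following cases:
\begin{enumerate}
\item[(1)] $F$ has genus one;
\item[(2)] at most two places of $F$ are ramified over $\sigma^2F$;
\item[(3)] there is a function $\nu$ on the places of $F$, with values in $\{1,2,\ldots,\infty\}$, such that $\sum_x(1-1/\nu(x))=\chi(F)$ and
\begin{equation}\label{covering}
\nu(x')=e(x|\sigma x')\,\nu(x)\quad\text{whenever $x$ lies over $\sigma x'$.}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $F=K(y)$, where $y$ is a generic point of an elliptic curve $E$ over $K$. The point $\sigma y$ of the conjugate curve $E^\sigma$ has its coordinates in $F$, so it defines a non-constant morphism $E\to E^\sigma$. Hence the invariant $j\in K$ of $E$ satisfies $\Phi_N(j,\sigma j)=0$ for some $N\geq1$. Here $\Phi_N$ is the modular polynomial, which is irreducible over $\C$ and has the same degree in both variables \cite[Chapter~5]{Lang}. If $j\notin\C$, it follows that $(\C(j):\C(\sigma j))=1$. But \eqref{Delta}, applied with $k=\C$ and $L=K$, shows that this number equals $(\C(t):\C(t^p))=p\neq1$. So $j\in\C$, and we may take $E$ to be defined over $\C$. Then $E^\sigma=E$, and the morphism is an endomorphism followed by a translation by a point of $E(K)$. This is \eqref{specialeq}.

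In the other two cases we may assume, by (1) and Lemma~\ref{genus}, that $F$ has genus zero.

(2) By \eqref{RH}, at least two places of $F$ are ramified over $\sigma F$. Hence there are exactly two, say $x_1$ and $x_2$, and no other place is ramified over $\sigma^2F$. The places $\sigma x_1$ and $\sigma x_2$ are ramified over $\sigma^2F$, so every place of $F$ above them is $x_1$ or $x_2$. Take a generator $y$ of $F$ with divisor $x_1-x_2$. The divisor of $\sigma y$ on $F$ is supported on $\{x_1,x_2\}$. Thus $\sigma y=ay^m$ with $a\in K^*$ and $m\in\Z$.

(3) Since $\chi(F)=2$, the values of $\nu$ other than $1$ form one of the lists
\begin{equation*}
(\infty,\infty),\quad(2,2,\infty),\quad(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6).
\end{equation*}
Write $F=K(u)$. There is a $12$-fold differential $\eta=h\,(du)^{12}$ of $F/K$ whose order at every place $x$ is $-12+12/\nu(x)$, because these integers add up to $-24$. If $x$ lies over $\sigma x'$ with index $e$, then by \eqref{covering} the order of $\sigma\eta$ at $x$ is
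\begin{equation*}
e\bigl(-12+12/\nu(x')\bigr)+12(e-1)=-12+12/\nu(x).
\end{equation*}
Hence $\sigma\eta\in K^*\eta$. Put $F'=F(h^{1/12})$ and $\omega=h^{1/12}du$. Then $\sigma\omega\in K^*\omega$, which shows that $F'$ is stable.

The order of $h$ at $x$ is congruent to $12/\nu(x)$ modulo $12$. So the ramification index of $F'/F$ over $x$ is $\nu(x)$ if $\nu(x)$ is finite, and $1$ otherwise. Accordingly, $\omega$ has order $0$ or $-1$ at the places above $x$. If $F'$ has genus one, we apply (1). Otherwise $F'$ has genus zero, and $\omega$ has exactly two poles, both simple. Then $F'=K(y)$ and $\omega\in K^*dy/y$ for a suitable $y$. It follows that $d(\sigma y)/\sigma y\in K^*dy/y$. Thus $\sigma y$ has no zeros or poles apart from those of $y$, and again $\sigma y=ay^m$.
\end{proof}

The next lemma is the source of the completely ramified values. It is close in spirit to Pakovich's theorem on irreducible fibre products of genus zero \cite{Pak1}.

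\begin{lemma}\label{towers}
Let $f\in\cS$ and let $\cL\subset\cl(f)$ be a countably generated extension of $K$ with $\sigma\cL=\cL$. Suppose that every function field in $\cL$ has genus at most one. If $\cL$ contains a stable function field $F$ and two infinite extensions $A$ and $B$ of $F$ which are linearly disjoint over $F$, then $f$ is special.
\end{lemma}

\begin{proof}
For a place $x$ of a function field $D\subset\cL$, let $X_x$ be the profinite set of places of $\cL$ above $x$. It carries a unique Borel probability measure $\mu_x$ such that
\begin{equation*}
\mu_x(X_w)=e(w|x)/[E:D]
\end{equation*}
for every finite extension $E\subset\cL$ of $D$ and every place $w|x$ of $E$. The measure $\mu_w$ is the normalized restriction of $\mu_x$ to $X_w$.

Now let $x$ be a place of $F$, and let $F\subset M\subset\cL$. For $v\in X_x$, let $e_M(v)\leq\infty$ be the supremum of the ramification indices of $v$ in the finite subextensions of $M/F$. We define the defect
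\begin{equation*}
\Theta(x,M)=\int_{X_x}\Bigl(1-\frac1{e_M}\Bigr)\,d\mu_x.
\end{equation*}
If $M/F$ is finite, then \eqref{RH} gives $\sum_x\Theta(x,M)=\chi(F)-\chi(M)/[M:F]$, where $0\leq\chi(M)\leq2$. By monotone convergence we obtain the defect relation
\begin{equation}\label{defect}
\sum_x\Theta(x,M)=\chi(F)\qquad\text{whenever }[M:F]=\infty.
\end{equation}
This applies to $A$, $B$ and $\cL$. Since $e_A\leq e_\cL$ and $e_B\leq e_\cL$, it follows that $e_A=e_\cL=e_B$ almost everywhere on each $X_x$.

On the other hand, $e_A$ and $e_B$ are independent random variables. Indeed, let $E\subset A$ and $E'\subset B$ be finite over $F$, with places $w$ and $w'$ above $x$. Since $EE'=E\otimes_FE'$, the tensor product of the completions at $w$ and $w'$ is the product of the completions of $EE'$ at the places $w''$ lying above both. Comparing dimensions gives $\sum e(w''|x)=e(w|x)e(w'|x)$, that is, $\mu_x(X_w\cap X_{w'})=\mu_x(X_w)\mu_x(X_{w'})$.

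Two independent random variables which agree almost everywhere are almost everywhere constant. So $e_\cL$ is almost everywhere equal to a constant $\nu(x)$ on $X_x$, and \eqref{defect} becomes $\sum_x(1-1/\nu(x))=\chi(F)$.

Since $\sigma\cL=\cL$, the ramification index of $\cL$ over a place $\sigma x'$ of $\sigma F$ is almost everywhere equal to $\nu(x')$. If $x$ lies over $\sigma x'$, then $X_x$ has positive measure in $X_{\sigma x'}$. Multiplicativity of ramification indices now gives \eqref{covering}, and Lemma~\ref{criteria}(3) applies.
\end{proof}

We shall express algebraic independence through differentials. Let $V$ be the $\cP$-vector space of K\"ahler differentials of $\cP/K$. Elements of $\cP$ are algebraically independent over $K$ if and only if their differentials are linearly independent in $V$. The group $\Lambda$ acts semilinearly on $V$ by $\sigma_g(a\,db)=\sigma_ga\,d(\sigma_gb)$. Let $W\subset V$ be the span of all $df$ with $f\in\cS$. Let $W_{\rm sp}$ and $W_{\rm ns}$ be the spans obtained from the special and from the non-special $f$, respectively. All three are invariant under $\Lambda$.

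Let $\Lambda_p$ be the group of those $g\in\Lambda$ which are multiplicatively dependent with $p$. The quotient $\bar\Lambda=\Lambda/\Lambda_p$ is torsion-free, and we denote the class of $g$ by $\bar g$. A vector space $U$ with a linear or semilinear action of $\Lambda$ is called \emph{graded} if
\begin{equation*}
U=\bigoplus_{\gamma\in\bar\Lambda}U_\gamma,\qquad\sigma_gU_\gamma=U_{\bar g\gamma},
\end{equation*}
for some subspaces $U_\gamma$. The aim of the next two sections is to embed $W$ equivariantly in a graded space.

\section{Equation \eqref{eq} with a non-special solution}\label{nonspecial}

\subsection{Relations between two translates of a solution}

The numbers $e_\pm$ in the following proof are Cohn's limit degrees \cite{Cohn}. The way they are used was suggested by Willis' theory of commuting automorphisms of totally disconnected groups \cite{Willis}.

\begin{theorem}\label{pair}
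Let $f\in\cS$ be non-special and let $g\in\Lambda\setminus\Lambda_p$. Then $\cl(\sigma_gf)\neq\cl(f)$.
\end{theorem}

\begin{proof}
Suppose that $\cl(\sigma_gf)=\cl(f)$. Then the group $\Lambda'\cong\Z^2$ generated by $p$ and $g$ preserves $\cl(f)$. Put $\cL=K(\sigma_hf:h\in\Lambda')$. Any finite non-empty set of these generators generates a stable function field. By Lemma~\ref{genus}, every function field in $\cL$ therefore has genus at most one.

Fix $h\in\Lambda'$ and write $\rho=\sigma_h$ and $F_{a,b}=K(\rho^af,\ldots,\rho^bf)$ for $a\leq b$. The two sequences of positive integers
\begin{equation*}
[F_{-n,1}:F_{-n,0}],\qquad[F_{-1,n}:F_{0,n}]\qquad(n\geq0)
\end{equation*}
are non-increasing. So for some $N$ they are constant for $n\geq N$, with values $e_+$ and $e_-$, respectively. Applying powers of $\rho$, we get
\begin{equation*}
[F_{a,b+1}:F_{a,b}]=e_+,\qquad[F_{a-1,b}:F_{a,b}]=e_-\qquad(b-a\geq N).
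\end{equation*}
Put $F=F_{0,N}$, which is stable. Then $[F_{-m,N+n}:F]=e_-^me_+^n$ for all $m,n\geq0$. Hence $A=\bigcup_nF_{0,N+n}$ and $B=\bigcup_mF_{-m,N}$ are linearly disjoint over $F$. Since $f$ is non-special, Lemma~\ref{towers} shows that one of them is finite over $F$. Thus $e_+=1$ or $e_-=1$. Computing \eqref{Delta} inside $F_{0,N+1}$, we find that
\begin{equation*}
\Delta(\rho)=e_-/e_+
\end{equation*}
is an integer or the reciprocal of an integer.

This holds for every $h\in\Lambda'$. So the image of the homomorphism $h\mapsto\Delta(\sigma_h)$ is a discrete subgroup of $\mathbb R_{>0}$, and hence is cyclic. As $\Lambda'$ has rank two, we can choose $h\neq1$ with $\Delta(\rho)=1$. For this $h$ we have $e_+=e_-=1$, and therefore $\rho F=F$.

By Lemmas~\ref{genus} and~\ref{criteria}, the field $F$ has genus zero, and the finite set $Z$ of its places ramified over $\sigma^2F$ has at least three elements. Since $\rho$ commutes with $\sigma$, it permutes $Z$. Choose $l\geq1$ such that $\rho^l$ fixes every place in $Z$. Let $u$ be the generator of $F$ which takes the values $0$, $1$ and $\infty$ at three chosen places of $Z$. Then $\rho^lu$ is a generator with the same three values, so $\rho^lu=u$. By Lemma~\ref{fixed}, $u\in\C$, a contradiction.
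\end{proof}

\subsection{Relations between several solutions}

The next result is a form of Medvedev's theorem that a rational difference equation is disintegrated unless it comes from a group \cite{Medvedev}; see also \cite{MS}. We give a direct proof, whose first step follows \cite{Pak3}.

\begin{theorem}\label{several}
Let $f_1,\ldots,f_n\in\cS$ be algebraically dependent over $K$, and suppose that every proper subfamily is algebraically independent. If $f_1$ is non-special, then $n=2$ and $\cl(f_1)=\cl(f_2)$.
\end{theorem}

\begin{proof}
We have $n\geq2$. Let $k$ be the algebraic closure of $K(f_3,\ldots,f_n)$ in $\cP$. Then $\sigma k=k$, both $f_1$ and $f_2$ are transcendental over $k$, and $F=k(f_1,f_2)$ is a stable function field over $k$. It has genus at most one by Lemma~\ref{genus}. Put $D=k(f_1)$, $m=[F:D]$ and $D_i=\sigma^{-i}D$ for $i\geq1$. Iterating \eqref{eq}, we see that $D_i/D$ is given by a rational function of degree $d^i$ with coefficients in $K$, where $d\geq2$.

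We claim that $F/D$ is branched only at points where $f_1$ takes a value in $K\cup\{\infty\}$. Otherwise, let $w$ be a ramified place of $F$ above a place $x$ of $D$ which is not of this kind. Then $x$ is unramified in $D_i$. Hence $FD_i$ has exactly $[FD_i:F]\geq d^i/m$ places above $w$, and each of them is ramified over $D_i$. But $FD_i\subset\sigma^{-i}F$ has genus at most one, and $[FD_i:D_i]\leq m$. By \eqref{RH}, at most $2m$ places of $FD_i$ are ramified over $D_i$. For large $i$ this is a contradiction, which proves the claim.

In characteristic zero, the finite covers of the line with a given branch locus do not change under an extension of algebraically closed constant fields \cite[\S4.6]{Szamuely}. Hence $F=kE_1$ for a function field $E_1\subset\cl(f_1)$ over $K$. The fields $k$ and $\cl(f_1)$ are linearly disjoint over $K$, so $E_1=F\cap\cl(f_1)$. In particular, $E_1$ is stable. In the same way, $F=kE_2$ for a stable function field $E_2\subset\cl(f_2)$ over $K$.

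By Lemma~\ref{criteria}(1), $E_1$ has genus zero, and hence so do $F$ and $E_2$. For $i=1,2$ write $E_i=K(u_i)$ and $\sigma^2u_i=S_i(u_i)$, where $S_i\in K(X)$. Then $u_2=\mu(u_1)$ for a M\"obius transformation $\mu$ over $k$. In the coordinate $u_i$, the places of $F$ ramified over $\sigma^2F$ are the critical points of $S_i$, and these lie in $K\cup\{\infty\}$. By Lemma~\ref{criteria}(2), there are at least three of them. Thus $\mu$ maps three points of $K\cup\{\infty\}$ into $K\cup\{\infty\}$, and so it is defined over $K$. Hence $\cl(f_1)=\cl(f_2)$, and minimality gives $n=2$.
\end{proof}

\begin{corollary}\label{nsgraded}
We have $W=W_{\rm sp}\oplus W_{\rm ns}$, and $W_{\rm ns}$ is graded.
\end{corollary}

\begin{proof}
The line $\cP\,df$ depends only on $L=\cl(f)$, and we denote it by $W_L$. Choose one generator $df$ of $W_L$ for each non-special $L$, and choose a basis of $W_{\rm sp}$ consisting of differentials of special elements of $\cS$. A minimal linear relation among all these vectors would involve a non-special element, and would contradict Theorem~\ref{several}. So $W=W_{\rm sp}\oplus\bigoplus_LW_L$. The group $\Lambda$ permutes the fields $L$, and by Theorem~\ref{pair} all stabilizers lie in $\Lambda_p$. Choose one field $L$ in each orbit, and give $W_{\sigma_gL}$ the degree $\bar g$. This is well defined and is a grading.
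\end{proof}

\section{Equation \eqref{eq} with a special solution}\label{special}

Let $\omega_\G$ be a non-zero invariant differential on $\G$, defined over $\C$. Put $\F=\operatorname{End}(\G)\otimes\Q$. This is a field, which we embed in $\C$ by its action on $\omega_\G$. Let $T=\G(\C)$ if $\G$ is an elliptic curve, and let $T=\{ct^r:c\in\C^*,\ r\in\Q\}$ if $\G$ is the multiplicative group. The groups $T\subset\G(K)\subset\G(\cP)$ are divisible and contain all torsion points. Hence
\begin{equation*}
N=\G(K)/T,\qquad\widehat N=\G(\cP)/T,\qquad M_\G=\widehat N/N
\end{equation*}
are $\F$-vector spaces with a linear action of $\Lambda$. We write $N_\C=N\otimes_\F\C$.

\subsection{The algebraic points of the group}

Step~1 below is a version of the classical fact that algebraic solutions of linear Mahler equations are rational \cite[Chapter~5]{Nishioka}. The basis in Step~3 is familiar from the theory of Dirichlet series with periodic coefficients \cite{SW}.

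\begin{lemma}\label{free}
$N_\C$ is a free module over the group ring $\C[\Lambda]$.
\end{lemma}

\begin{proof}
We shall use twice the following remark: a direct sum of vector spaces whose summands are permuted freely by $\Lambda$ is a free $\C[\Lambda]$-module. Put $K_n=\C(t^{1/n})$ and $K_\infty=\bigcup_nK_n$.

\smallskip
\noindent\textbf{Step 1:} \emph{If $E\subset K$ is a finite extension of $K_\infty$ and $\sigma_gE=E$ for some $g\neq1$, then $E=K_\infty$.}

Write $E=K_\infty(\alpha)$ and $m=[E:K_\infty]$. For sufficiently divisible $n$, the field $E_n=K_n(\alpha)$ has degree $m$ over $K_n$. Let $b_n$ be the number of its branch points over $K_n$, not counting $0$ and $\infty$. The extensions $K_{nn'}/K_n$ are unramified outside $0$ and $\infty$, so $b_n=bn$ for a constant $b$. Any two choices of $\alpha$ give the same $E_n$ for sufficiently divisible $n$, so $b$ depends only on $E$. For such $n$, the automorphism $\sigma_g$ carries $E_n/K_n$ to $K_{n/g}(\sigma_g\alpha)/K_{n/g}$, and $\sigma_g\alpha$ also generates $E$. Hence $bn=bn/g$, and so $b=0$. A cover branched only at $0$ and $\infty$ is obtained by extracting a root. Thus $E_n=K_{nm}$ and $E=K_\infty$.

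\smallskip
\noindent\textbf{Step 2:} \emph{Reduction to Galois invariants.}

The group $\Gamma=\operatorname{Gal}(K/K_\infty)$ acts linearly on $N_\C$ with open stabilizers. So $N_\C=\bigoplus_\pi N_\pi$, where $\pi$ runs through the continuous irreducible complex representations of $\Gamma$ and $N_\pi$ is the isotypic component. The automorphisms $\sigma_g$ normalize $\Gamma$, and so they permute the representations and the components accordingly. If $g\neq1$ fixes $\pi$, then $\sigma_g$ preserves the fixed field of $\ker\pi$, and $\pi$ is trivial by Step~1. Therefore the sum of the non-trivial components is free.

Taking the sum over Galois conjugates shows that the trivial component is $(\G(K_\infty)/T)\otimes_{\operatorname{End}(\G)}\C$. If $\G$ is an elliptic curve, this is zero, since every map from a rational curve to $\G$ is constant.

\smallskip
\noindent\textbf{Step 3:} \emph{The multiplicative group.}

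Substitute $t^r=e^{2\pi irs}$ and take divisors in the $s$-plane. This identifies $(K_\infty^*/T)\otimes\C$ with the space $\mathcal D$ of functions $D:\C\to\C$ which have a positive integer period and have finite support modulo that period. The action is $(\sigma_gD)(s)=D(gs)$. We have $\mathcal D=\bigoplus_{c\in\C/\Q}\mathcal D_c$, where $\mathcal D_c$ consists of the functions supported on the coset $c$. The group $\Lambda$ acts freely on the non-zero elements of the $\Q$-vector space $\C/\Q$. So it remains to treat $\mathcal D_0$.

We show that the primitive Dirichlet characters $\psi$, extended by zero outside $\Z$, form a basis of $\mathcal D_0$ over $\C[\Lambda]$. The character of conductor one is included. Suppose that there is a non-trivial relation among their translates. After rescaling $s$, it takes the form
\begin{equation*}
\sum_{\psi,l}c_{\psi,l}\,\psi(s/l)=0
\end{equation*}
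with positive integers $l$. Let $l_0$ be the least $l$ that occurs with a non-zero coefficient, and let $Q$ be the product of all the integers $l$ and all the conductors that occur. Put $s=l_0a$, where $a$ is an integer prime to $Q$. Then $s/l$ is an integer only if $l$ divides $l_0$. Hence $\sum_\psi c_{\psi,l_0}\psi(a)=0$ for all such $a$. This contradicts the linear independence of distinct characters of $(\Z/Q\Z)^*$.

Finally, fix $n\geq1$. The functions $\psi(s/l)$ such that $l\mid n$ and the conductor of $\psi$ divides $n/l$ are supported on $\Z$ and have period $n$. Their number is $\sum_{l\mid n}\varphi(n/l)=n$, where $\varphi$ is Euler's function. So they span all $n$-periodic functions supported on $\Z$. Every element of $\mathcal D_0$ is a $\Lambda$-translate of such a function for some $n$.
\end{proof}

\subsection{Relations between special solutions}

The first half of the next proof uses the method of invariant differentials due to Ax \cite{Ax}.

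\begin{theorem}\label{spgraded}
There is an injective, $\cP$-linear and $\Lambda$-equivariant map from $W_{\rm sp}$ to a graded space.
\end{theorem}

\begin{proof}
From now on $\G$ runs through the multiplicative group and one elliptic curve from each isogeny class over $\C$. For $\lambda\in\F^*$, let $M_{\G,\lambda}$ be the $\lambda$-eigenspace of $\sigma$ in $M_\G$. It is invariant under $\Lambda$. The map $y\mapsto y^*\omega_\G$ induces an $\F$-linear and equivariant map $\ell:M_\G\to V$, and $\ell(y)\neq0$ for $y\neq0$.

If $f$ is special, then after applying an isogeny the point $y$ in \eqref{specialeq} gives a non-zero element of some $M_{\G,\lambda}$. Moreover, $df\in\cP\,\ell(y)$. Hence $W_{\rm sp}$ lies in the image of the equivariant map
\begin{equation}\label{sum}
\bigoplus_{\G,\lambda}\cP\otimes_\F M_{\G,\lambda}\longrightarrow V,\qquad a\otimes y\mapsto a\,\ell(y),
\end{equation}
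where $\Lambda$ acts on both factors of each tensor product. It suffices to prove that \eqref{sum} is injective and that each summand embeds in a graded space.

Choose an $\F$-basis of each $M_{\G,\lambda}$. For fixed $\G$, the union of these bases is linearly independent in $M_\G$. If \eqref{sum} is not injective, take a shortest relation
\begin{equation*}
\sum_{i=1}^nc_i\,\ell(y_i)=0,\qquad c_1=1,
\end{equation*}
where $c_i\in\cP^*$ and the $y_i\in\G_i(\cP)$ represent distinct basis elements, with eigenvalues $\lambda_i$. Applying $\sigma$ and using minimality, we get $\lambda_i\,\sigma c_i=\lambda_1c_i$. By Lemma~\ref{fixed}, every $c_i$ lies in $\C$.

Let $Y$ be the irreducible $K$-subvariety of $J=\G_1\times\cdots\times\G_n$ with generic point $(y_1,\ldots,y_n)$. The non-zero invariant form $\omega=\sum c_i\operatorname{pr}_i^*\omega_{\G_i}$ vanishes on the smooth locus of $Y$. The differences of points of $Y$ generate a closed connected subgroup $J'$ of $J$. For large $r$, it is the image of the map
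\begin{equation*}
Y^{2r}\to J,\qquad(a_1,\ldots,a_r,b_1,\ldots,b_r)\mapsto\sum_i(a_i-b_i).
\end{equation*}
The pull-back of $\omega$ under this map is zero. Since the characteristic is zero, $\omega$ vanishes on $J'$, and so $J'\neq J$.

The quotient $J/J'$ is isogenous to a product of some of the $\G_i$. Hence there is a non-zero homomorphism from $J$ to one of these groups, say $\G$, which is constant on $Y$. It vanishes on every factor $\G_i\neq\G$. It therefore gives a non-trivial $\F$-linear relation in $M_\G$ among those $y_i$ with $\G_i=\G$. This is a contradiction, so \eqref{sum} is injective.

Now fix $\G$ and $\lambda$. The logarithm of the formal group of $\G$ identifies $\widehat N$, equivariantly and $\F$-linearly, with the space of Puiseux series of positive order. If $u\neq0$ is such a series, then $\sigma u$ and $\lambda u$ have different orders. Hence $\sigma-\lambda$ is injective on $\widehat N$. It follows that the equivariant map
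\begin{equation*}
M_{\G,\lambda}\longrightarrow N/(\sigma-\lambda)N,\qquad y+N\mapsto(\sigma-\lambda)y+(\sigma-\lambda)N,
\end{equation*}
is injective. By Lemma~\ref{free}, $N_\C=\bigoplus_{g\in\Lambda}\sigma_gN_1$ for some subspace $N_1$. Collecting the terms according to $\bar g$, we obtain a grading of $N_\C$. The operator $\sigma-\lambda$ preserves degrees, so $N_\C/(\sigma-\lambda)N_\C$ is graded as well. Thus $\cP\otimes_\F M_{\G,\lambda}$ embeds in the graded space $\cP\otimes_\C\bigl(N_\C/(\sigma-\lambda)N_\C\bigr)$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{lemma}\label{translates}
Let $w\in W$ be non-zero, and let $g_1,\ldots,g_n\in\Lambda$ have distinct classes in $\bar\Lambda$. Then $\sigma_{g_1}w,\ldots,\sigma_{g_n}w$ are linearly independent over $\cP$.
\end{lemma}

\begin{proof}
By Corollary~\ref{nsgraded} and Theorem~\ref{spgraded}, we may regard $W$ as an invariant subspace of a graded space. Since $\bar\Lambda$ is torsion-free and abelian, it has a total order compatible with multiplication. Let $\gamma$ be the largest degree of a non-zero component of $w$. The corresponding degree for $\sigma_{g_i}w$ is $\bar g_i\gamma$, and these degrees are distinct.
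\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Apply Lemma~\ref{translates} to $w=df$. For the last assertion take $g_i=q^{i-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Since $K$ is algebraically closed and $\mathcal M_p=K(\cS)$, it suffices to show that elements $f_1,\ldots,f_m\in\cS$ which are algebraically independent over $K$ remain so over $\mathcal A_p$. Suppose that they do not. Then some non-zero $w\in W$ lies in the span of $dh_1,\ldots,dh_s$, where $h_i$ solves an equation \eqref{eqq} in a base $q_i\notin\Lambda_p$.

We may assume that $h_i\notin K$. An equation \eqref{eqq} of least order $r_i$ for $h_i$ involves both $X_0$ and $X_{r_i}$. Hence the series $\sigma_{q_i}^ah_i$, $a\in\Z$, generate a field of transcendence degree at most $r_i$ over $K$. Put $r=r_1+\cdots+r_s$ and fix an integer $n>r$.

Each $\bar q_i$ has infinite order. So we can choose positive integers $m_1,\ldots,m_s$ one after another, each sufficiently large, in such a way that the $n^s$ numbers
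\begin{equation*}
g=q_1^{m_1a_1}\cdots q_s^{m_sa_s},\qquad0\leq a_1,\ldots,a_s<n,
\end{equation*}
have distinct classes in $\bar\Lambda$. By Lemma~\ref{translates}, the corresponding vectors $\sigma_gw$ span a space of dimension $n^s$. They lie in the span of the vectors $d(\sigma_gh_i)$. For fixed $i$, the numbers $g$ lie in at most $n^{s-1}$ cosets of $q_i^{\Z}$, and each coset contributes dimension at most $r_i$. Therefore $n^s\leq rn^{s-1}$, contrary to the choice of $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A solution of \eqref{eq} also solves an equation \eqref{eqq} of order at most one in the same base. So $\mathcal A_{p_i}$ contains $\mathcal F_1,\ldots,\mathcal F_{i-1}$. By Theorem~\ref{main2}, $\mathcal F_i$ is algebraically independent over $\mathcal A_{p_i}$. The result follows by induction on $i$.
\end{proof}

\section{Discussion}\label{discussion}

We mention two consequences. First, let $R$ be a rational function over $\C$ with a superattracting fixed point of local degree $p$. Its inverse B\"ottcher coordinate $f$ at that point satisfies $f(t^p)=R(f(t))$. By Corollary~\ref{cor}, any number of transcendental functions of this kind, with pairwise multiplicatively independent local degrees, are algebraically independent over $\C(t)$. For polynomials, relations of this type were studied by Nguyen \cite{Nguyen}.

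Second, regard the Eisenstein series $E_2$, $E_4$ and $E_6$ as power series in $t$. For every integer $q\geq2$, the series $E_2(t^q)$, $E_4(t^q)$ and $E_6(t^q)$ are algebraic over $\C(E_2,E_4,E_6)$. So the three Eisenstein series belong to every $\mathcal A_p$. By Theorem~\ref{main2}, a transcendental solution of \eqref{eq} is transcendental over $\C(t,E_2,E_4,E_6)$.

Modular functions also show that the explicit form of \eqref{eq} cannot simply be dropped. The transcendental series $j=t^{-1}+744+\cdots$ satisfies the implicit first-order equation $\Phi_n(j(t),j(t^n))=0$ for every integer $n\geq2$. The step that fails is Lemma~\ref{genus}, since the modular curves $X_0(n)$ have unbounded genus.

That lemma is also where we need $\deg_fR\geq2$, and our results do not cover equations of degree one. The affine ones, with rational coefficients and integer bases, belong to the linear theory of \cite{AB,ADHW,SS}. We do not know whether Theorem~\ref{main1} holds for all Riccati equations with algebraic coefficients.

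\end{document}
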